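\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\mathbf e}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Modular units and automorphic correction]
{Modular units and automorphic correction of \\ rank two hyperbolic Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F22; Secondary 17B67, 11F41}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Kim, Lee and Zhang that a Hilbert modular Borcherds product corrects the hyperbolic Kac-Moody algebra $\mathcal H(a)$ attached to each fundamental discriminant $1<N\le 21$. Up to a constant term, we write the input of the product as a sum of two or four modular units. Its existence and the integrality of its coefficients can be read off from this formula. We also show that every other $\mathcal H(a)$ has an automorphic correction, in the sense of these authors, given by a theta series.
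\end{abstract}

\maketitle

\section*{Introduction}

The denominator function of a hyperbolic Kac-Moody algebra is usually not automorphic. Borcherds, and then Gritsenko and Nikulin \cite{GN1,GN2}, found that it can become so after imaginary simple roots are adjoined. The resulting automorphic form is called an \emph{automorphic correction} of the algebra.

Let $\mathcal H(a)$, $a\ge3$, be the algebra with Cartan matrix $\sm2{-a}{-a}2$, and let $N$ be the discriminant of $\mathbb Q(\sqrt{a^2-4})$. Kim and Lee \cite{KL1} studied $N=5,13,17$ by means of the Borcherds products of Bruinier and Bundschuh \cite{BB}. Kim, Lee and Zhang \cite[Theorem 5.7]{KLZ} then proved, for all $1<N\le21$, that the Borcherds product $\Phi$ of a certain modular function $f_1=q^{-1}+O(1)$ is an automorphic correction of $\mathcal H(a)$. Here $a$ is the least value belonging to $N$, as in \cite[Remark 5.8]{KLZ}.

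Most of their work concerns $f_1$. Its existence comes from an obstruction theorem and the vanishing of spaces of cusp forms. Its integrality comes from bounded denominators, Sturm's theorem and a computer check of up to $192$ coefficients; the related paper \cite{Z2} also reduces integrality to such checks. Zhang's isomorphism \cite{Z1} then turns $f_1$ into a vector-valued form, and the leading exponent of $\Phi$ is found from an explicit formula for Weyl vectors.

The proof below uses none of these results. We write $f_1$ down. For example, when $N=12$,
\[
f_1=v-v^{-1},\qquad v=q^{-1}\prod_{n\ge1}(1-q^n)^{-\left(\frac{12}n\right)} .
\]
We still quote Borcherds' lifting theorem, by which $\Phi$ is defined, and the construction of a superalgebra from an automorphic correction. Otherwise we need only classical transformation laws.

Section \ref{sec-not} fixes notations. Section \ref{sec-units} gives the formula for $f_1$ for all six discriminants. In Section \ref{sec-bor} we pass to a vector-valued form by the usual average over cosets; because $f_1$ has just one simple pole, the average can be identified without computing any expansion at another cusp. In Section \ref{sec-corr}, two terms of the product determine both the Weyl vector and the sign of $\Phi$ under reflections, and the main result follows (Theorem \ref{main}). Section \ref{sec-other} is not needed for that proof. It shows that $\Phi$ cannot serve for any other $a$, and supplies a different correction for those $a$.

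\section{Notations}\label{sec-not}

Let $F$ be the real quadratic field of discriminant $N$, with ring of integers $\OO$, conjugation $x\mapsto x'$ and inverse different $\mathfrak d^{-1}=\OO/\sqrt N$. Unless stated otherwise, $(N,a)$ is one of the pairs
\begin{equation}\label{pairs}
\begin{array}{c||c|c|c|c|c|c}
N&5&8&12&13&17&21\\ \hline
a&3&6&4&11&66&5
\end{array}
\end{equation}
Put $\eta=(a+\sqrt{a^2-4})/2$. For these pairs, the units of norm $1$ in $\OO$ are exactly the $\pm\eta^j$, $j\in\Z$.

We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ for $\tau$ in the upper half plane $\HH$, and $\chi=\left(\frac N\cdot\right)$. Let $s(n)=2^r$, where $r$ is the number of primes dividing $\gcd(n,N)$. A matrix $A=\sm kbcd\in SL_2(\Z)$ lies in $\Gamma_0(N)$ if $N\mid c$, and in $\Gamma^0(N)$ if $N\mid b$. In both cases we set $\chi(A)=\chi(d)=\chi(k)$.

The group $D=\mathfrak d^{-1}/\OO$ has order $N$ and carries the quadratic form $Q(\gamma)=\gamma\gamma' \bmod 1$. Its Weil representation on $\mathbb C[D]$ is given on $T=\sm1101$ and $S=\sm0{-1}10$ by
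\[
\rho_D(T)e_\gamma=e(Q(\gamma))e_\gamma,\qquad
\rho_D(S)e_\gamma=\frac1{\sqrt N}\sum_{\delta\in D}e(-\operatorname{tr}\gamma\delta')e_\delta .
\]
It is unitary and commutes with the group $\operatorname{Aut}(D)$ of isometries. Also $\rho_D(A)e_0=\chi(A)e_0$ for $A\in\Gamma_0(N)$ \cite[Proposition 4.5]{Sch}. Conjugating by $S$, we see that $\mathbf 1=\sum_\gamma e_\gamma$ satisfies
\begin{equation}\label{one}
\rho_D(A)\mathbf 1=\chi(A)\mathbf 1\qquad\text{for }A\in\Gamma^0(N).
\end{equation}

\begin{Lem}\label{orbit}
If the set $\{\gamma\in D: Q(\gamma)=n/N\}$ is not empty, it is a single $\operatorname{Aut}(D)$-orbit with $s(0)/s(n)$ elements.
\end{Lem}

\begin{proof}
For odd $p\mid N$, the $p$-part of $D$ is $\Z/p$ with the form $ux^2/p$, where $p\nmid u$. The $2$-part is $\Z/4\times\Z/2$ with $(2y^2-x^2)/8$ if $N=8$, and $(\Z/2)^2$ with $(x^2+y^2)/4$ if $N=12$. In each case the level sets are the orbits of an involution: $-1$ in the first two cases, and $x\leftrightarrow y$ in the third. The involution fixes the $p$-part of $\gamma$ exactly when $p\mid NQ(\gamma)$.
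\end{proof}

\section{Modular Units and Integrality of Fourier Coefficients}\label{sec-units}

For an integer $g$ prime to $N$, consider the generalized eta function
\[
[g]=q^{\frac{g^2}{2N}-\frac g2+\frac N{12}}\prod_{n\ge1}(1-q^{(n-1)N+g})(1-q^{nN-g}),
\]
which has no zeros or poles on $\HH$. We recall three consequences of the transformation law of Jacobi's theta function; see \cite[Corollary 2 and Lemma 2]{Y1} or \cite[\S2.2]{Y2}.
\begin{enumerate}
\item[(E1)] $[g+N]=[-g]=-[g]$, and hence $[N-g]=[g]$.
\item[(E2)] For $A=\sm kbcd\in\Gamma_0(N)$ we have $[g](A\tau)=\kappa(A)\,e^{\pi i(g^2kb/N-gb)}\,[kg](\tau)$, where the root of unity $\kappa(A)$ does not depend on $g$.
\item[(E3)] The order of $[g]$ at a cusp $k/c$, in lowest terms, depends on $g$ only through $\pm g$ modulo $\gcd(c,N)$.
\end{enumerate}

Call a quotient $v=\prod_{i=1}^r[g_i]/[h_i]$ \emph{admissible} if
\[
\textstyle\sum g_i^2\equiv\sum h_i^2 \pmod{2N}
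\]
and $g_i\equiv\pm h_i$ modulo each proper divisor of $N$. The second condition is automatic, except for the divisor $7$ of $21$. By (E3), it makes $v$ holomorphic at every cusp that is not $\Gamma_0(N)$-equivalent to $\infty$.

The first condition implies $\sum g_i\equiv\sum h_i \pmod 2$. So by (E2), a matrix $A\in\Gamma_0(N)$ acts on $v$ simply by multiplying all indices by $k$. By (E1), this action factors through $(\Z/N)^\times/\{\pm1\}$. That group is cyclic, generated by
\[
k=3,\ 3,\ 5,\ 2,\ 3,\ 2\qquad\text{for}\qquad N=5,\ 8,\ 12,\ 13,\ 17,\ 21 .
\]
Let $\sigma$ denote the action of this generator. Since $\chi(k)=-1$, a polynomial $f$ in admissible quotients has character $\chi$ exactly when $\sigma f=-f$.

Finally, if all indices lie between $0$ and $N$, then
\begin{equation}\label{lead}
v^{\pm1}\in q^{\pm m}(1+q\Z[[q]]),\qquad
m=\frac{\sum g_i^2-\sum h_i^2}{2N}-\frac{\sum g_i-\sum h_i}2 .
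\end{equation}

\begin{Prop}\label{formula}
There is a modular function $f=\sum a(n)q^n=q^{-1}+O(1)$ for $\Gamma_0(N)$ with character $\chi$, whose only pole is at the cusp $\infty$, such that $2a(0)\in\Z$ and $a(n)\in\Z$ for $n\ne0$. In particular, $s(n)a(n)\in\Z$ for all $n$.
\end{Prop}

\begin{proof}
Four cases are settled by the following table. Each $v$ is admissible with $m=-1$ in \eqref{lead}, and the third column, which comes from (E1), gives $\sigma f=-f$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
N&v&\sigma v&f\\ \hline
5&[3]^5/[1]^5&[9]^5/[3]^5=-v^{-1}&v+v^{-1}\\
8&[3]^2/[1]^2&[9]^2/[3]^2=v^{-1}&v-v^{-1}\\
12&[5]/[1]&[25]/[5]=v^{-1}&v-v^{-1}\\
13&\frac{[2][6][8]}{[1][3][4]}&\frac{[4][12][16]}{[2][6][8]}=-v^{-1}&v+v^{-1}
\end{array}
\]

In the other two cases we find $u\in q^{-1}+\Z[[q]]$ such that $\sigma^2u=u$ and $u+\sigma u$ has no pole at $\infty$. Then $u+\sigma u$ is a holomorphic function on $X_0(N)$, hence a constant $C$, and $f=u-C/2$ satisfies $\sigma f=-f$.

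For $N=17$, take the admissible quotient $v=\frac{[2][9]}{[1][4]}=q^{-1}+1+O(q)$. Then
\[
\sigma v=\frac{[6][27]}{[3][12]}=-\frac{[6][7]}{[3][5]}=-q^{-1}+O(q),\qquad
\sigma^2v=\frac{[18][81]}{[9][36]}=-v^{-1}.
\]
So $u=v-v^{-1}$ works, with $C=1$.

For $N=21$, take the admissible quotients
\begin{gather*}
x=\frac{[16]}{[2]}=q^{-1}(1+q^2+O(q^3)),\qquad y=\frac{[10]}{[4]}=q^{-1}(1+O(q^3)),\\
z=\frac{[13]}{[1]}=q^{-2}(1+O(q)).
\end{gather*}
Doubling the indices gives $\sigma x=-y$, $\sigma y=1/z$ and $\sigma z=-x$. Therefore $\sigma$ interchanges
\begin{align*}
u&=x-\frac1y-\frac1z+\frac x{yz}=q^{-1}+O(q)\qquad\text{and}\\
\sigma u&=-y+\frac1x+z\Big(\frac yx-1\Big)=-q^{-1}-1+O(q).
\end{align*}
So this $u$ works, with $C=-1$.
\end{proof}

\begin{Rmk}
The units themselves are classical. For $N=5$, the function $v^{-1}$ is the fifth power of the Rogers-Ramanujan continued fraction, and for $N=13$ it is an analogue known to Ramanujan. See \cite{C} for their relation to a unit of Ogg and Ligozat, and \cite{Y2} for the general theory of units whose divisors lie over $\infty$.
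\end{Rmk}

\section{Borcherds Products}\label{sec-bor}

The formula in the next lemma is that of \cite{BB,Z1}. For our $f$ it has a short direct proof.

\begin{Lem}\label{vector}
The function
\[
\mathbf f=\sum_{\gamma\in D}\ \sum_{n\equiv NQ(\gamma)\ (\mathrm{mod}\ N)}s(n)a(n)\,q^{n/N}e_\gamma
\]
satisfies $\mathbf f(A\tau)=\rho_D(A)\mathbf f(\tau)$ for all $A\in SL_2(\Z)$. Moreover, $a(n)=0$ unless $n/N$ is a value of $Q$.
\end{Lem}

\begin{proof}
The function $h(\tau)=f(\tau/N)$ has character $\chi$ on $\Gamma^0(N)$, and its only pole is at $\infty$. By \eqref{one}, the sum
\[
G(\tau)=\sum_\gamma G_\gamma(\tau)e_\gamma
=\frac1N\sum_{A\in\Gamma^0(N)\backslash SL_2(\Z)}h(A\tau)\,\rho_D(A)^{-1}\mathbf 1
\]
is well defined. It transforms by $\rho_D$ and is fixed by $\operatorname{Aut}(D)$. Only the cosets of $T^j$, $0\le j<N$, give terms that are unbounded as $\tau\to i\infty$. Summing these terms, we find that $G_\gamma=q^{-1/N}+O(1)$ if $Q(\gamma)=-1/N$, and $G_\gamma=O(1)$ otherwise.

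Put $g=\sum_\gamma G_\gamma$. By \eqref{one} and unitarity, $g$ has character $\chi$ on $\Gamma^0(N)$. Since $Q(1/\sqrt N)=-1/N$, Lemma \ref{orbit} gives $g=s(0)q^{-1/N}+O(1)$.

Any other cusp of $\Gamma^0(N)$ is $A\infty$, where $A=\sm kbcd$ and $\gcd(k,N)>1$. Its width $l=N/\gcd(k^2,N)$ is at most $N/3$, because $N\not\equiv2\pmod 4$. Now $g(A\tau)$ is a linear combination of the $G_\gamma$, so it equals $Cq^{-1/N}+O(1)$ for some $C$. It changes at most by a sign under $\tau\mapsto\tau+l$, whereas $e(-l/N)\neq\pm1$. Hence $C=0$.

Thus $g-s(0)h$ has no poles and is constant. The constant is $0$, since $\chi$ is not trivial. Compare the coefficients of $q^{n/N}$ in $\sum_\gamma G_\gamma=s(0)h$. Only the $G_\gamma$ with $Q(\gamma)=n/N$ contribute. If there are none, then $a(n)=0$. Otherwise there are $s(0)/s(n)$ of them, all equal by Lemma \ref{orbit}, so each has coefficient $s(n)a(n)$. Therefore $G=\mathbf f$.
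\end{proof}

The lemma shows that if $a(n)\ne0$, then $-n$ is a norm from $\OO$ modulo $N$. For $n$ prime to $N$, this gives $\chi_p(n)=\chi_p(-1)$ for every $p$-component $\chi_p$ of $\chi$. This is the $\epsilon$-condition which, together with the principal part $q^{-1}$, defines $f_1$ in \cite[\S\S1--2]{KLZ}. So $f=f_1$.

We use the following part of Borcherds' theorem, for the lattice $L_0=\Z^2\oplus\OO$ with quadratic form $(m,n,x)\mapsto xx'-mn$. See \cite{Br} for the translation to $\HH^2$. We write $z=(z_1,z_2)$ and $y=\operatorname{Im}z$.

\begin{Thm}[{\cite[Theorem 13.3]{Bo}}]\label{borcherds}
Let $\sum c(\gamma,m)q^me_\gamma$ be an $\operatorname{Aut}(D)$-invariant weakly holomorphic form of weight $0$ and type $\rho_D$. Assume that its coefficients are integers and that $c(\gamma,m)\ge0$ for $m<0$. Let $\mathcal W$ be a connected component of the complement in $\R_{>0}^2$ of the lines $\nu y_1+\nu'y_2=0$, where $\nu\in\mathfrak d^{-1}$, $\nu\nu'<0$ and $c(\nu,\nu\nu')\ne0$. Then there is $\lambda\in\R^2$ such that
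\[
\Psi(z)=e(\lambda_1z_1+\lambda_2z_2)
\prod_{\substack{\nu\in\mathfrak d^{-1}\\ \nu y_1+\nu'y_2>0\text{ on }\mathcal W}}
\big(1-e(\nu z_1+\nu'z_2)\big)^{c(\nu,\nu\nu')}
\]
has the following properties.
\begin{enumerate}
\item The product converges normally for $y\in\mathcal W$ with $y_1y_2$ large, and it extends to a holomorphic function on $\HH^2$.
\item $\Psi$ is an automorphic form of weight $c(0,0)/2$, with a multiplier system, for $O^+(L_0)$. In particular, it is a Hilbert modular form for $SL_2(\OO)$, and $\Psi(\varepsilon z_2,\varepsilon'z_1)$ is a constant multiple of $\Psi(z_1,z_2)$ for every totally positive unit $\varepsilon$.
\end{enumerate}
\end{Thm}

By Proposition \ref{formula} and Lemma \ref{vector}, the theorem applies to $\mathbf f$. The lines come from the vectors $\nu=\pm\eta^j/\sqrt N$, so they are $y_2=\eta^{2j}y_1$. As in \cite{KLZ}, we take $\mathcal W=\{y_1<y_2<\eta^2y_1\}$ and set
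\begin{equation}\label{Phi}
\Phi(z_1,z_2)=\Psi(Nz_2,Nz_1).
\end{equation}
Scaling by $N$ conjugates $\sm kbcd$ into $\sm k{Nb}{c/N}d$. Hence $\Phi$ is a holomorphic Hilbert modular form of weight $s(0)a(0)/2$ for the subgroup $\mathbf\Gamma_0(N)$ of $SL_2(\OO)$ defined by $c\in N\OO$.

\section{Automorphic Correction}\label{sec-corr}

\subsection{Definition}
In this subsection $a\ge3$ is arbitrary, and $F=\mathbb Q(\eta)$. We use the model of \cite{KL1,KLZ} for the root system of $\mathcal H(a)$. Embed $F$ in $\mathbb C^2$ by $\nu\mapsto(\nu,\nu')$, and put
\[
(\mu,z)=-N(\mu_1z_2+\mu_2z_1),\qquad \e^\mu=e(-(\mu,z)).
\]
Then $M=\mathfrak d^{-1}$ is an even lattice of signature $(1,1)$ without nonzero isotropic vectors. The simple roots and the Weyl vector are
\[
\alpha_1=\frac\eta{\sqrt N},\qquad \alpha_2=-\frac1{\sqrt N},\qquad
\rho=\frac{\eta}{(\eta-1)\sqrt N}.
\]
They satisfy $(\alpha_i,\alpha_i)=2$, $(\alpha_1,\alpha_2)=-a$ and $(\rho,\alpha_i)=-1$. The Weyl group $W$ is generated by the reflections $r_iz=z-(z,\alpha_i)\alpha_i$, that is,
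\[
r_1(z_1,z_2)=(\eta^2z_2,\eta^{-2}z_1),\qquad r_2(z_1,z_2)=(z_2,z_1).
\]
It preserves $\rho+M$. The fundamental chamber is
\[
\mathfrak D=\{y\in\R^2:(y,\alpha_i)\le0\text{ for }i=1,2\}=\{0\le y_2\le y_1\le\eta^2y_2\},
\]
and the $W$-translates of its interior are pairwise disjoint.

An \emph{automorphic correction} of $\mathcal H(a)$, in the sense of \cite[\S5.1]{KLZ}, is an automorphic form on $\HH^2$ whose Fourier expansion has the shape
\begin{equation}\label{shape}
\sum_{w\in W}\det(w)\Big(\e^{w\rho}-\sum_{0\ne\nu\in M\cap\mathfrak D}m(\nu)\,\e^{w(\rho+\nu)}\Big),
\qquad m(\nu)\in\Z .
\end{equation}
Automorphy refers to a subgroup of finite index in $O^+(L)$, where $L=\sm0{-N}{-N}0\oplus M$. Since $L$ is a rescaling of the dual of $L_0$, Hilbert modular forms of integral or half-integral weight for congruence subgroups of $SL_2(\OO)$ qualify.

Given \eqref{shape}, adjoin each $\nu$ to $\alpha_1,\alpha_2$ as an imaginary simple root $|m(\nu)|$ times, even if $m(\nu)>0$ and odd if $m(\nu)<0$. By \cite{GN1,GN2}, the resulting generalized Kac-Moody superalgebra has denominator function \eqref{shape}.

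The following criterion is standard (compare \cite{GN1} and \cite[\S1.3]{KL2}). We include its proof.

\begin{Lem}\label{criterion}
Let $\sum_{\mu\in\rho+M}b(\mu)\e^\mu$ converge absolutely on $\HH^2$. If $b(\mu)\in\Z$, $b(\rho)=1$ and $b(r_i\mu)=-b(\mu)$ for $i=1,2$, then the series has the shape \eqref{shape}.
\end{Lem}

\begin{proof}
Take a $W$-orbit on which $b\neq0$. At $z=\sqrt{-1}\,\rho$ we have $\e^\mu=e^{2\pi(\mu,\rho)}$, so by convergence some $\mu$ in the orbit maximizes $(\mu,\rho)$. Since $(r_i\mu,\rho)=(\mu,\rho)+(\mu,\alpha_i)$, the integer $(\mu,\alpha_i)$ is at most $0$. It is not $0$, because $b(r_i\mu)\ne b(\mu)$. Hence $(\mu-\rho,\alpha_i)\le0$ for $i=1,2$, and $\mu=\rho+\nu$ with $\nu\in M\cap\mathfrak D$. All such points $\rho+\nu$ are interior to $\mathfrak D$, so the vectors $w(\rho+\nu)$ are distinct. Now put $m(\nu)=-b(\rho+\nu)$.
\end{proof}

\subsection{Construction of automorphic correction}
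We return to the pairs \eqref{pairs}. The substitution \eqref{Phi} turns $\mathcal W$ into the interior of $\mathfrak D$, and gives
\[
\Phi=\e^\lambda\prod_{\nu\in P}(1-\e^\nu)^{c(\nu)},\qquad c(\nu)=s(N\nu\nu')\,a(N\nu\nu')\in\Z .
\]
Here $P$ is the set of $\nu\in M$ such that $c(\nu)\ne0$ and $(\nu,y)<0$ on the interior of $\mathfrak D$. For an interior point $y$, convergence of the product shows that only finitely many $\nu\in P$ have $|(\nu,y)|$ below a given bound. We may therefore multiply out, and obtain
\[
\Phi=\sum_{\mu\in\lambda+M}b(\mu)\e^\mu,\qquad b(\mu)\in\Z,\quad b(\lambda)=1 .
\]
As $\e^{-\lambda}\Phi$ is periodic and holomorphic on $\HH^2$, this Fourier series converges absolutely on all of $\HH^2$.

Fix $i\in\{1,2\}$, and a point $y\ne0$ of $\mathfrak D$ with $(y,\alpha_i)=0$. Every $\nu\in P$ satisfies $(\nu,y)\le0$. Equality forces $\nu$ to be a positive multiple of $\alpha_i$. Since the principal part of $f$ is $q^{-1}$, the only such multiple in $P$ is $\alpha_i$, and $c(\alpha_i)=1$. So the terms of $\Phi$ for which $(\mu,y)$ is largest are exactly
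\[
\e^\lambda-\e^{\lambda+\alpha_i}.
\]
By Theorem \ref{borcherds}(2), there is a constant $C_i\neq 0$ with $b(r_i\mu)=C_i\,b(\mu)$ for all $\mu$. Since $r_iy=y$, the reflection $r_i$ permutes the two exponents $\lambda$ and $\lambda+\alpha_i$. It cannot fix both, because $r_i\alpha_i=-\alpha_i$. So it interchanges them, which gives
\[
C_i=-1\qquad\text{and}\qquad(\lambda,\alpha_i)=-1 .
\]
This holds for $i=1,2$. Hence $\lambda=\rho$, and Lemma \ref{criterion} applies. We have proved:

\begin{Thm}[Kim, Lee and Zhang]\label{main}
Let $1<N\le21$ be a fundamental discriminant, and let $a$ be as in \eqref{pairs}. The Hilbert modular form $\Phi$ attached to $f_1$ by \eqref{Phi} is an automorphic correction of $\mathcal H(a)$. Consequently, $\Phi$ is the denominator function of a generalized Kac-Moody superalgebra with real simple roots $\alpha_1,\alpha_2$.
\end{Thm}

\begin{Rmk}
The formulas of Section \ref{sec-units} also give the weights.
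\[
\begin{array}{c||c|c|c|c|c|c}
N&5&8&12&13&17&21\\ \hline
a(0)&5&2&1&1&1/2&1/2\\ \hline
\text{weight of }\Phi&5&2&2&1&1/2&1
\end{array}
\]
\end{Rmk}

\section{The Other Algebras $\mathcal H(a)$}\label{sec-other}

Infinitely many $a$ share a given $N$, and the wording of \cite[Theorem 5.7]{KLZ} does not mention the restriction to \eqref{pairs}, although its proof uses it. The restriction is necessary for the assertion about $\Phi$. Indeed, the largest value of $(\mu,\mu)$ among the exponents of \eqref{shape} is $(\rho,\rho)=-2/(a-2)$, so the series determines $a$.

The existence of a correction, however, needs no restriction on $a$ or on $N$. Theorem \ref{main} covers $a=3,4$, and the next result covers the rest.

\begin{Prop}
Let $a\ge5$ and $X=1+(\eta-1)\Z[\eta]$. Then
\[
\Theta=\sum_{x\in X}\e^{\rho x^2}-\sum_{x\in X}\e^{\rho'x^2}
\]
is a holomorphic automorphic correction of $\mathcal H(a)$ of weight $1/2$.
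\end{Prop}

\begin{proof}
For totally positive $\beta\in F$, the series $\sum e(\beta x^2z_1+\beta'x'^2z_2)$, taken over a coset of a lattice in $F$, is a Hilbert modular form of weight $1/2$ with the theta multiplier on some congruence subgroup \cite{Sh}. Since $\rho$ and $\rho'=\rho/\eta$ are totally positive, $\Theta$ is such a form.

The set $X$ is stable under conjugation and under multiplication by $\eta^{\pm1}$. So $r_2$ interchanges the two sums, while $r_1r_2$, which is multiplication by $\eta^2$, preserves each of them. Hence $r_1$ and $r_2$ both change the sign of $\Theta$. Since $\rho(\eta-1)\in M$, the exponents of the first sum lie in $\rho+M$. Applying $r_2$, we see that those of the second sum do too.

It remains to find the coefficient of $\e^\rho$. We have $\Z[\eta]/(\eta-1)=\Z/(a-2)$, so $-1\notin X$ and the first sum contributes $1$. A contribution from the second sum would require $(m+n\eta)^2=\eta$ with $m,n\in\Z$. This means $m=\pm n$ and $n^2(a\pm2)=1$, which is impossible. Now apply Lemma \ref{criterion}.
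\end{proof}

\begin{Rmk}
The definition in \cite{KLZ} puts no condition on the divisor of a correction. We do not claim that $\Theta$ is a Borcherds product, or that it is reflective in the sense of \cite{GN2}. The advantage of $\Phi$ is that its exponents are known explicitly.
\end{Rmk}

\end{document}
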